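# COUNTING NILPOTENT GALOIS EXTENSIONS BY MEANS OF RAMSEY'S THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Klüners and Malle that the weak form of Malle's conjecture holds for nilpotent Galois extensions of every number field. Earlier proofs of the lower bound start from Šafarevič's theorem that one such extension exists. We prove this as well, including the case of 2-groups, from class field theory and a single application of Ramsey's theorem.

## 1. Introduction

Let $k$ be a number field, $G\le\mathfrak S_n$ a transitive group and $S$ a finite set of places of $k$. Write $Z(k,S,G;x)$ for the number of extensions $K/k$ of degree $n$ in $\bar{\mathbb Q}$ that have Galois group $G$, are unramified in $S$, and satisfy $\mathcal N(d_{K/k})\le x$. Here $\mathcal N$ is the absolute norm, and we omit $S$ when it is empty. For $G\neq1$, let $1/a(G)$ be the minimum of $n-\#\{\text{orbits of }g\}$ over all $1\ne g\in G$. Put $a(1)=0$.

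**Conjecture 1.1.** (Malle [12]) *For each $\epsilon>0$ there are positive constants such that, for large $x$,*
$$c_1(k,S,G)\,x^{a(G)}\le Z(k,S,G;x)<c_2(k,G,\epsilon)\,x^{a(G)+\epsilon}.$$

Klüners and Malle [7, Thm. 6.3] proved this for nilpotent groups in the regular representation. Our aim is a simpler proof of their result, which is Theorem 6.2 below.

The upper bound has since been simplified and sharpened by Alberts [1], Klüners and Wang [8], Klüners [6], and Koymans and Pagano [10]. The lower bound is obtained by twisting one $G$-extension with cyclic extensions. This idea is from [7], where the cyclic extensions are counted by Wright's theorem [19], and Alberts [2] extended it in the language of cocycles. Sections 4 and 5 are streamlined versions of these known arguments, with a direct count in place of Wright's theorem.

The deep part of the theorem is the existence of the first extension, which the lower bound itself implies. For groups of odd order over $\mathbb Q$ it is due to Scholz [18] and Reichardt [15]. The general case is due to Šafarevič [16]; see [13, Ch. IX] and, for 2-groups over $\mathbb Q$, Schmid [17]. These proofs climb a central series and choose new auxiliary primes at each step, and Šafarevič must also repeatedly "shrink" the group to remove obstructions. Harpaz and Wittenberg [5] and Demeio [4] gave other proofs, using fibration theorems and the Brauer–Manin obstruction.

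We choose all the primes at the start, subject only to a congruence. For a $p$-group $G$, class field theory reduces the problem to solving one equation $[x_j,w_j]=1$ in $G$ for each prime, together with a bounded number of further equations. This is a finite form of the Koch–Šafarevič presentation of Galois groups with restricted ramification [9, Ch. 11]. We know nothing about the words $w_j$. However, Lemma 2.2 shows that *every* such system has a solution generating $G$, once there are enough unknowns. The prime 2 and the roots of unity in $k$ need no separate treatment, and neither Chebotarev's theorem nor Poitou–Tate duality is used.

To our knowledge, Lemma 2.2 and this application are new. The proof of the lemma uses the Magnus expansion and the device of making a polynomial symmetric by Ramsey's theorem, as in Alon and Beigel [3]. The idea of removing obstructions by specializing a group with many generators goes back to Šafarevič.

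## 2. Notation and auxiliary results

Let $\Gamma=\mathrm{Gal}(\bar{\mathbb Q}/k)$. For each place $v$ fix a decomposition group $\Gamma_v$, with inertia group $I_v$ when $v$ is finite. All homomorphisms are continuous. Besides the basic finiteness theorems of algebraic number theory, we use the following classical results.

**(T) Tame ramification** [13, (7.5.3)]. For finite $v$, the tame quotient of $\Gamma_v$ is the profinite group on two generators $\sigma_v,\tau_v$ with the single relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{\mathcal Nv}$, and $\tau_v$ generates its inertia subgroup. Every homomorphism from $\Gamma_v$ to a group of order prime to $v$ factors through this quotient. By Dedekind's formula, if $\varphi:\Gamma\to G$ is onto, $v\nmid|G|$ and $\varphi(\tau_v)$ has order $e$, then $v$ has exponent $|G|(1-1/e)$ in the discriminant $d_\varphi$ of the corresponding Galois extension.

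**(C) Class field theory** [11, Part Two]. For a finite abelian group $A$, homomorphisms $\Gamma\to A$ correspond to homomorphisms $J_k/k^\times\to A$, where $J_k$ is the idele group. Restriction to $\Gamma_v$ corresponds to restriction to $k_v^\times$, and restriction to $I_v$ corresponds to restriction to $\mathcal O_v^\times$.

**(B) The Brauer–Hasse–Noether theorem** [13, (8.1.17)]. An element of the Brauer group of a number field is zero if it is zero at every place.

**(I) The ideal count** [11, Ch. VI]. A number field has $\sim\kappa y$ nonzero integral ideals of norm at most $y$, for some $\kappa>0$.

**(R) Ramsey's theorem** [14]. Given $q,h,c$, the following holds for all large $n$. If the subsets of $\{1,\dots,n\}$ of size at most $q$ are coloured with $c$ colours, then there is a set $Y$ of size $h$ on which the colour of a subset depends only on its size.

Call a finite set $\Sigma$ of places *large for $G$* if it contains the infinite places, the primes dividing $|G|$, and primes generating the class group. For such a set put
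$$U=\prod_{v\in\Sigma}k_v^\times\times\prod_{v\notin\Sigma}\mathcal O_v^\times,\qquad
\Delta_v=\begin{cases}\Gamma_v,&v\in\Sigma,\\ I_v,&v\notin\Sigma.\end{cases}$$
For a homomorphism $\varphi$ from $\Gamma$ to a finite group, let $\mathfrak f(\varphi)$ be the product of the primes outside $\Sigma$ at which $\varphi$ ramifies. The group $\mathcal O_\Sigma^\times$ of $\Sigma$-units can be generated by $|\Sigma|$ elements, by the unit theorem.

**Lemma 2.1.** *Let $A$ be a finite abelian group. The homomorphisms $\Gamma\to A$ correspond to the homomorphisms $U\to A$ that are trivial on $\mathcal O_\Sigma^\times$. Restriction to $\Delta_v$ corresponds to restriction to the $v$-th factor of $U$. In particular, a homomorphism $\Gamma\to A$ that is trivial on all $\Delta_v$ is trivial.*

*Proof.* Since $\Sigma$ generates the class group, $J_k=k^\times U$. Hence $J_k/k^\times=U/\mathcal O_\Sigma^\times$, and (C) applies. □

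We now come to the combinatorial core of the paper. Let $G$ be a $p$-group of order $q>1$. The maps $G^n\to G$ form a group under pointwise multiplication. Let $F_n$ be the subgroup generated by the coordinate projections $x_1,\dots,x_n$. It is a finite $p$-group of exponent dividing $q$. Evaluation at $\mathbf g=(g_1,\dots,g_n)$ is a homomorphism $F_n\to G$ that sends $x_j$ to $g_j$.

**Lemma 2.2.** *For each $s$ there is an $n_0(G,s)$ with the following property. If $n\ge n_0(G,s)$ and $w_1,\dots,w_n,u_1,\dots,u_s\in F_n$ are arbitrary, then there is a $\mathbf g\in G^n$ whose entries generate $G$ and which satisfies*
$$[g_j,w_j(\mathbf g)]=1\quad(1\le j\le n),\qquad u_i(\mathbf g)=1\quad(1\le i\le s).$$

*Proof.* Step 1: Expansion. We compute in $\mathbb F_p[G]$. Its augmentation ideal $\mathfrak m$ is nilpotent and has dimension $q-1$, so $\mathfrak m^q=0$.

Write each of the given elements $w$ as a product of the $x_j$; no inverses are needed, as $F_n$ is finite. In $w(\mathbf g)$ replace each factor $g_j$ by $1+(g_j-1)$ and multiply out. For $J\subseteq\{1,\dots,n\}$, let $w^J(\mathbf g)$ be the sum of those products of factors $g_j-1$ in which the set of indices occurring is exactly $J$. Then
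$$w(\mathbf g)=\sum_J w^J(\mathbf g),\qquad w^\emptyset(\mathbf g)=1.$$
The term $w^J(\mathbf g)$ is a noncommutative polynomial in the $g_j$ with $j\in J$. It vanishes if one of these $g_j$ equals $1$, and also if $|J|\ge q$. Listing $J$ in increasing order, we regard $w^J$ as a function $G^{|J|}\to\mathbb F_p[G]$.

Step 2: Choice of $\mathbf g$. Colour each set $J=\{j_1<\dots<j_t\}$ with $t\le q$ by the list of functions
$$u_1^J,\dots,u_s^J;\qquad w_{j_1}^J,\dots,w_{j_t}^J;\qquad w_{j_1}^{J\setminus\{j_1\}},\dots,w_{j_t}^{J\setminus\{j_t\}}.$$
The number of colours is bounded in terms of $G$ and $s$. For large $n$, (R) gives a set $Y$ of size $q^2$ on which the colour depends only on $t$.

Cut $Y$ into $q$ consecutive blocks of length $q$, and label the blocks $Y_g$ by the elements $g\in G$. Put $g_j=g$ for $j\in Y_g$, and $g_j=1$ for $j\notin Y$. These entries generate $G$. Only the sets $J\subseteq Y$ with $|J|<q$ contribute to the expansions, and from now on we consider only these.

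Step 3: Cancellation. Recall that $p$ divides $\binom qt$ for $0<t<q$.

By the choice of $Y$, the value $u_i^J(\mathbf g)$ depends only on the numbers $t_h=|J\cap Y_h|$, $h\in G$. There are $\prod_h\binom q{t_h}$ sets $J$ with given numbers $t_h$. This is divisible by $p$ unless $J=\emptyset$. Hence $u_i(\mathbf g)=1$.

If $j\notin Y$, then $g_j=1$ commutes with $w_j(\mathbf g)$. So let $j\in Y_g$. The set $J\cap Y_g$ and the numbers $t_h$ for $h\ne g$ together determine

- the size of $J\cup\{j\}$, and hence its colour;
- the position of $j$ in $J\cup\{j\}$, and whether $j\in J$;
- the sequence $(g_i)_{i\in J}$.

They therefore determine $w_j^J(\mathbf g)$. There are $\prod_{h\ne g}\binom q{t_h}$ sets $J$ with given data, and this is divisible by $p$ unless $J\subseteq Y_g$. Consequently
$$w_j(\mathbf g)=\sum_{J\subseteq Y_g}w_j^J(\mathbf g).$$
The right side is a polynomial in $g$, so it commutes with $g_j=g$. □

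## 3. Central embedding problems

We first show that prescribed local solutions of a central embedding problem can be glued, at the cost of a subgroup of bounded rank.

**Lemma 3.1.** *Let $1\to A\to E\to H\to1$ be a central extension of finite groups, with $A$ an elementary abelian $p$-group, and let $\Sigma$ be large for $E$. Let $\varphi:\Gamma\to H$ be a homomorphism. Suppose that for every place $v$ we are given a lift $\varphi_v:\Gamma_v\to E$ of $\varphi|_{\Gamma_v}$, and that almost all $\varphi_v$ are unramified.*

*Then there are a subgroup $B\le A$ generated by $|\Sigma|$ elements and a homomorphism $\psi:\Gamma\to E/B$ that agrees with $\varphi_v$ modulo $B$ on $\Delta_v$ for every $v$.*

*Proof.* The obstruction to lifting $\varphi$ to $E$ lies in $H^2(\Gamma,A)$, a direct sum of copies of $H^2(\Gamma,\mathbb Z/p)$, and it vanishes at every place. As $[k(\zeta_p):k]$ is prime to $p$, restriction embeds $H^2(\Gamma,\mathbb Z/p)$ in the $p$-torsion of the Brauer group of $k(\zeta_p)$. So the obstruction vanishes by (B), and $\varphi$ has a lift $\psi_0:\Gamma\to E$.

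Since $A$ is central, $\varphi_v=\chi_v\psi_0$ on $\Gamma_v$ for homomorphisms $\chi_v:\Gamma_v\to A$, almost all unramified. By local reciprocity, their product defines a homomorphism $\xi:U\to A$. Put $B=\xi(\mathcal O_\Sigma^\times)$. By Lemma 2.1 there is a $\chi:\Gamma\to A/B$ that agrees with $\chi_v$ modulo $B$ on each $\Delta_v$. Take $\psi=\chi\psi_0$. □

**Theorem 3.2.** *Let $G$ be a $p$-group of order $q>1$, let $\Sigma$ be large for $G$, and put $s=|\Sigma|$. Let $T=\{v_1,\dots,v_n\}$ be any set of $n\ge n_0(G,s)$ primes outside $\Sigma$ with $\mathcal Nv_j\equiv1\pmod q$.*

*Then there is a homomorphism $\Gamma\to G$ that is trivial on $\Gamma_v$ for $v\in\Sigma$, is unramified outside $T$, and sends $\tau_{v_1},\dots,\tau_{v_n}$ to generators of $G$.*

*Proof.* Put $F=F_n$. Call a normal subgroup $R$ of $F$ *realizable* if there is a homomorphism $\varphi:\Gamma\to F/R$ that is trivial on $\Gamma_v$ for $v\in\Sigma$, is unramified outside $T$, and satisfies $\varphi(\tau_{v_j})=x_jR$ for all $j$. The group $F$ itself is realizable. Choose a minimal realizable $R$, and a corresponding $\varphi$.

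Step 1: Generators for $R$. Choose $w_j\in F$ with $\varphi(\sigma_{v_j})=w_jR$. We have $x_j^{\mathcal Nv_j}=x_j$, so (T) shows that $r_j=[x_j,w_j]$ lies in $R$. Put
$$R'=R^p\,[R,F]\,\langle r_1,\dots,r_n\rangle .$$
Then $E=F/R'$ is a central extension of $F/R$ by the elementary abelian $p$-group $A=R/R'$. We lift $\varphi$ to $E$ locally as follows.

- For $v\in\Sigma$, take the trivial homomorphism.
- For $v\notin\Sigma\cup T$, take an unramified lift. One exists because $\Gamma_v/I_v\cong\hat{\mathbb Z}$.
- For $v=v_j$, send $\sigma_v$ to $w_jR'$ and $\tau_v$ to $x_jR'$. These two elements commute, so they satisfy the relation in (T).

Lemma 3.1 gives a subgroup $B\le A$ with $s$ generators whose preimage in $F$ is realizable. This preimage lies in $R$, so minimality forces $B=A$. Thus there are $u_1,\dots,u_s\in R$ with
$$R=R^p\,[R,F]\,\langle r_1,\dots,r_n,u_1,\dots,u_s\rangle.\tag{$*$}$$

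Step 2: Specialization. Choose $\mathbf g$ for these $w_j$ and $u_i$ by Lemma 2.2, and let $f:F\to G$ be evaluation at $\mathbf g$. Then $f$ is onto and kills every $r_j$ and every $u_i$. By $(*)$, the normal subgroup $P=f(R)$ of $G$ satisfies $P=P^p[P,G]$.

A nontrivial normal subgroup of a finite $p$-group has a quotient of order $p$ on which the group acts trivially. Hence $P=1$, and $f$ factors through $F/R$. The composite of $\varphi$ with $F/R\to G$ sends $\tau_{v_j}$ to $g_j$ and has the required properties. □

**Example 3.3.** The mechanism is already visible for the dihedral group of order 8 over $\mathbb Q$. Among enough primes congruent to 1 modulo 4, Ramsey's theorem finds $p_1,\dots,p_4$ whose mutual Legendre symbols are all equal. Put $a=p_1p_2$ and $b=p_3p_4$. Whatever the common value of the symbols is, $a$ is a square modulo $b$ and $b$ is a square modulo $a$. So the quaternion algebra $(a,b)$ splits, and $\mathbb Q(\sqrt a,\sqrt b)$ embeds in a dihedral field of degree 8.

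## 4. Lower bounds

We begin with cyclic groups of prime order.

**Proposition 4.1.** *Let $C$ be a group of prime order $\ell$, and let $\Sigma$ be large for $C$. There is a $c>0$ such that, for large $y$, at least $cy$ homomorphisms $\chi:\Gamma\to C$ are trivial on $\Gamma_v$ for all $v\in\Sigma$ and satisfy $\mathcal N\mathfrak f(\chi)\le y$.*

*Proof.* Let $K=k(\zeta_\ell)$, and let $m$ be the product of the rational primes below $\Sigma$. Call an ideal of $\mathcal O_K$ *good* if its norm is squarefree and prime to $m$. Let $\nu(y)$ count the nonzero ideals of norm at most $y$, and let $\beta(y)$ count the good ones. By (I), $\nu(y)\sim\kappa y$, and there is a $\kappa'$ with $\nu(y)\le\kappa'y$ for all $y>0$.

Step 1: Good ideals have positive lower density. Let $\mathcal C$ be the set of ideals $\mathfrak c$ such that every prime dividing $\mathcal N\mathfrak c$ exactly once divides $m$. Every nonzero ideal is a product $\mathfrak{bc}$ with $\mathfrak b$ good and $\mathfrak c\in\mathcal C$.

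There are at most $(i+1)^{[K:\mathbb Q]}$ ideals of norm $p^i$. So $\sum_{\mathfrak c\in\mathcal C}1/\mathcal N\mathfrak c$ is an Euler product with factors $1+O(p^{-2})$ for $p\nmid m$, and it converges. Choose $M\geq1$ so that the terms with $\mathcal N\mathfrak c>M$ sum to at most $\kappa/(2\kappa')$. Then
$$\nu(y)\le\sum_{\mathfrak c\in\mathcal C}\beta(y/\mathcal N\mathfrak c)\le\nu(M)\,\beta(y)+\kappa y/2 .$$
Hence $\beta(y)\ge c'y$ for large $y$, with some $c'>0$.

Step 2: From good ideals to characters. Let $\mathfrak P$ be a good prime ideal, lying above the prime $v$ of $k$. Then $v\notin\Sigma$ and $\mathcal Nv=\mathcal N\mathfrak P\equiv1\pmod\ell$. So there are $\ell-1$ nontrivial homomorphisms $\mathcal O_v^\times\to C$. There are at most $[K:k]\le\ell-1$ primes of $K$ above $v$. We can therefore assign to each good $\mathfrak P$ a nontrivial homomorphism $\xi_{\mathfrak P}:\mathcal O_v^\times\to C$, distinct for distinct $\mathfrak P$ above $v$.

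For good $\mathfrak b$ put $\xi_{\mathfrak b}=\prod_{\mathfrak P\mid\mathfrak b}\xi_{\mathfrak P}$, viewed as a homomorphism $U\to C$. The prime factors of $\mathfrak b$ lie above distinct primes of $k$, so $\xi_{\mathfrak b}$ determines $\mathfrak b$.

Sort the good ideals into classes according to the restriction of $\xi_{\mathfrak b}$ to $\mathcal O_\Sigma^\times$. There are at most $\ell^{|\Sigma|}$ classes. Fix one ideal $\mathfrak b_0$ in each class, and let $b$ be the largest of their norms. For $\mathfrak b$ in the class of $\mathfrak b_0$, Lemma 2.1 turns $\xi_{\mathfrak b}\xi_{\mathfrak b_0}^{-1}$ into a homomorphism $\chi:\Gamma\to C$. It is trivial on $\Gamma_v$ for $v\in\Sigma$, and $\mathcal N\mathfrak f(\chi)\le b\,\mathcal N\mathfrak b$.

Distinct ideals of one class give distinct $\chi$. So we obtain at least $\ell^{-|\Sigma|}\beta(y/b)$ homomorphisms as required. □

**Theorem 4.2.** *Let $G$ be a finite group with a central subgroup $C$ of prime order $\ell$, let $\Sigma$ be large for $G$, and let $T$ be a finite set of primes outside $\Sigma$. Suppose that $\varphi:\Gamma\to G$ is trivial on $\Gamma_v$ for $v\in\Sigma$, is unramified outside $T$, and sends the $\tau_v$, $v\in T$, to generators of $G$.*

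*Then there is a $c>0$ such that, for large $x$, at least $c\,x^{\ell/((\ell-1)|G|)}$ Galois extensions $K/k$ with group $G$ are completely split in $\Sigma$ and satisfy $\mathcal N(d_{K/k})\le x$.*

*Proof.* Let $\chi:\Gamma\to C$ be trivial on $\Gamma_v$ for all $v\in\Sigma\cup T$. Since $C$ is central, $\psi=\chi\varphi$ is a homomorphism. It agrees with $\varphi$ at the places of $\Sigma\cup T$, so it is surjective and its field is completely split in $\Sigma$. At every other prime, $\psi(\tau_v)=\chi(\tau_v)$ has order $1$ or $\ell$. By (T),
$$\mathcal N(d_\psi)\le\Big(\prod_{v\in T}\mathcal Nv\Big)^{|G|}\,\mathcal N\mathfrak f(\chi)^{|G|(1-1/\ell)} .$$
Distinct $\chi$ give distinct $\psi$, and at most $|\mathrm{Aut}(G)|$ surjections onto $G$ define the same field. The assertion now follows from Proposition 4.1 for the set $\Sigma\cup T$. □

## 5. The upper bound

From now on $G\ne1$ is nilpotent and acts regularly, and $\ell$ is the smallest prime divisor of $|G|$. An element of order $e$ has $|G|/e$ orbits, so
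$$1/a(G)=|G|(1-1/\ell).$$

**Lemma 5.1.** *Let $\Sigma$ be large for $G$. If two homomorphisms $\varphi,\varphi':\Gamma\to G$ agree on all $\Delta_v$, then they are equal.*

*Proof.* Let $H\le G\times G$ be the image of $(\varphi,\varphi')$. If $\varphi\ne\varphi'$, the diagonal elements of $H$ lie in a maximal subgroup $M$ of $H$. As $H$ is nilpotent, $M$ is normal of prime index. The surjection $\Gamma\to H/M$ is trivial on all $\Delta_v$, which contradicts Lemma 2.1. □

**Theorem 5.2.** *For every $\epsilon>0$ there is a constant $c(k,G,\epsilon)$ such that $Z(k,G;x)\le c(k,G,\epsilon)\,x^{a(G)+\epsilon}$ for all $x>0$.*

*Proof.* Fix a set $\Sigma$ that is large for $G$, and put $a=a(G)$. A local field of characteristic zero has only finitely many extensions of each degree, so $c=\prod_{v\in\Sigma}|\mathrm{Hom}(\Gamma_v,G)|$ is finite. For $v\notin\Sigma$, the restriction of $\varphi:\Gamma\to G$ to $I_v$ is determined by $\varphi(\tau_v)$. So Lemma 5.1 gives, for $t>1$,
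$$\sum_{\varphi:\Gamma\to G}\mathcal N\mathfrak f(\varphi)^{-t}\le c\prod_{v\notin\Sigma}\big(1+|G|\,\mathcal Nv^{-t}\big)\le c\,\zeta_k(t)^{|G|}.$$

If $\varphi$ is onto, every prime dividing $\mathfrak f(\varphi)$ has exponent at least $1/a$ in $d_\varphi$, by (T). Thus $\mathcal N(d_\varphi)\le x$ implies $\mathcal N\mathfrak f(\varphi)\le x^a$. It follows that $Z(k,G;x)\le c\,\zeta_k(t)^{|G|}x^{at}$. Take $t=1+\epsilon/a$. □

## 6. Nilpotent groups

Theorem 3.2 passes at once from $p$-groups to nilpotent groups. It gives the nilpotent case of Šafarevič's theorem, with control over the ramified primes.

**Theorem 6.1.** *Let $G\neq1$ be nilpotent and let $\Sigma$ be large for $G$. Let $T$ be a set of primes outside $\Sigma$ with norms congruent to $1$ modulo $|G|$, whose cardinality is finite and sufficiently large in terms of $G$ and $|\Sigma|$.*

*Then there is a homomorphism $\varphi:\Gamma\to G$ that is trivial on $\Gamma_v$ for $v\in\Sigma$, is unramified outside $T$, and sends the $\tau_v$, $v\in T$, to generators of $G$.*

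*Proof.* The group $G$ is the direct product of its Sylow subgroups. Apply Theorem 3.2 to each of them, and let $\varphi$ be the product of the resulting homomorphisms. The subgroup generated by the $\varphi(\tau_v)$ projects onto every Sylow subgroup, so its order is divisible by $|G|$. □

**Theorem 6.2.** (Klüners–Malle) *Let $k$ be a number field and $G$ a finite nilpotent group acting regularly. For every finite set $S$ of places of $k$ and every $\epsilon>0$ there are positive constants $c_1(k,S,G)$ and $c_2(k,G,\epsilon)$ such that*
$$c_1(k,S,G)\,x^{a(G)}\le Z(k,S,G;x)<c_2(k,G,\epsilon)\,x^{a(G)+\epsilon}$$
*for all sufficiently large $x$. The lower bound holds even for the extensions in which all places of $S$ split completely.*

*Proof.* The case $G=1$ is trivial, so let $G\ne1$. Since $Z(k,S,G;x)\le Z(k,G;x)$, the upper bound follows from Theorem 5.2.

For the lower bound, choose $\Sigma\supseteq S$ large for $G$. There are infinitely many rational primes congruent to $1$ modulo $|G|$, and the primes of $k$ above them supply a set $T$ as in Theorem 6.1. Let $\varphi$ be the homomorphism given by that theorem. As $G$ is nilpotent, its centre contains a subgroup $C$ of order $\ell$. Theorem 4.2 now gives the lower bound with exponent $\ell/((\ell-1)|G|)=a(G)$. □

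## References

[1] B. Alberts, *The weak form of Malle's conjecture and solvable groups*, arXiv:1804.11318.

[2] B. Alberts, *Statistics of the first Galois cohomology group: a refinement of Malle's conjecture*, arXiv:1907.06289.

[3] N. Alon and R. Beigel, *Lower bounds for approximations by low degree polynomials over $\mathbb Z_m$*, Proc. 16th IEEE Conference on Computational Complexity (2001), 184–187.

[4] J. L. Demeio, *Solvable descent and the Grunwald problem for solvable groups*, arXiv:2604.18099.

[5] Y. Harpaz and O. Wittenberg, *Zéro-cycles sur les espaces homogènes et problème de Galois inverse*, J. Amer. Math. Soc. 33 (2020), 775–805.

[6] J. Klüners, *The asymptotics of nilpotent Galois groups*, arXiv:2011.04325.

[7] J. Klüners and G. Malle, *Counting nilpotent Galois extensions*, J. reine angew. Math. 572 (2004), 1–26; arXiv:math/0112318.

[8] J. Klüners and J. Wang, *$\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group*, arXiv:2003.12161.

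[9] H. Koch, *Galois Theory of $p$-Extensions*, Springer, 2002.

[10] P. Koymans and C. Pagano, *On Malle's conjecture for nilpotent groups, I*, arXiv:2103.17223.

[11] S. Lang, *Algebraic Number Theory*, 2nd ed., Springer, 1994.

[12] G. Malle, *On the distribution of Galois groups*, J. Number Theory 92 (2002), 315–329.

[13] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[14] F. P. Ramsey, *On a problem of formal logic*, Proc. London Math. Soc. (2) 30 (1930), 264–286.

[15] H. Reichardt, *Konstruktion von Zahlkörpern mit gegebener Galoisgruppe von Primzahlpotenzordnung*, J. reine angew. Math. 177 (1937), 1–5.

[16] I. R. Šafarevič, *On the construction of fields with a given Galois group of order $l^\alpha$*, Izv. Akad. Nauk SSSR Ser. Mat. 18 (1954), 261–296.

[17] P. Schmid, *Realizing 2-groups as Galois groups following Shafarevich and Serre*, Algebra Number Theory 12 (2018), 2387–2401.

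[18] A. Scholz, *Konstruktion algebraischer Zahlkörper mit beliebiger Gruppe von Primzahlpotenzordnung I*, Math. Z. 42 (1937), 161–188.

[19] D. J. Wright, *Distribution of discriminants of abelian extensions*, Proc. London Math. Soc. (3) 58 (1989), 17–50.
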